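\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minus}{\smallsetminus}

\title[Singular value estimates in the optimal dimension]{Singular value estimates for free products in the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

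\begin{document}

\begin{abstract}
Tsouvalas and Weisman proved a singular value estimate for free products of discrete subgroups of $\SL_d(\R)$, using a representation of dimension $\frac{d^2(d+1)^2}{4}+1$. We prove it, with no loss in the exponent, in dimension $\frac{d(d+1)}2+1$, and we show that this dimension is the least possible. We also show that every discrete faithful representation of $\SL_d(\Z)\ast\Z$, $d\ge3$, has dimension at least $\frac{d(d-1)}2$. Consequently, the dimension needed to embed free products of discrete subgroups of $\SL_d(\R)$ discretely is $\frac{d^2}2+O(d)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free product of two linear groups of degree $d$ and characteristic zero is linear of degree $d+1$, by a theorem going back to Nisnevich \cite{Nis} (see also \cite{Sha}). A combination theorem for \emph{discrete} groups has more to do: it should produce a discrete representation, and control the size of a word in terms of its letters. In this paper we ask how many dimensions this costs.

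Throughout, $G=\SL_d(\R)$ with $d\ge 2$, and $n_d=\frac{d(d+1)}2$. We write $\sigma_1(g)\ge\sigma_2(g)\ge\cdots$ for the singular values of a matrix and $\ell_1(g)\ge\ell_2(g)\ge\cdots$ for the moduli of its eigenvalues. For $g\in G$ we put $\kappa(g)=\frac{\sigma_1}{\sigma_d}(g)$.

Danciger--Gu\'eritaud--Kassel \cite[Cor.~1.10]{DGK} embedded free products of discrete subgroups of $G$ discretely in $\SL_{n_d+1}(\R)$, and showed that free products of $\Z$-linear groups are $\Z$-linear. Tsouvalas--Weisman \cite[Thm.~1.6]{TW} obtained a quantitative version in dimension $m=n_d^2+1$. They construct $\rho:G\ast G\to\GL_m(\R)$ with the following property.
\begin{itemize}
\item[(TW)] For all finitely generated discrete $\Gamma_1,\Gamma_2<G$ and all $\eps\in(0,1)$, there are finite-index subgroups $H_i<\Gamma_i$ such that $\rho$ is discrete and faithful on $H_1\ast H_2$, and every reduced word in $H_1\ast H_2$ satisfies
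\begin{equation}\label{eq:TW}
\frac{\sigma_1}{\sigma_m}\big(\rho(\gamma_1\cdots\gamma_n)\big)\ge\prod_{i=1}^n\kappa(\gamma_i)^{2-\eps}.
\end{equation}
\end{itemize}
Tsouvalas \cite{Ts} has since proved nonarchimedean analogues of these results, in dimension $\binom{4d^2+2d}{2d}+1$. We know of no earlier lower bound for the real problem that is superlinear in $d$.

Our main results (Theorems~\ref{thm:upper}, \ref{thm:relations} and~\ref{thm:lattices}) show that, for $d\geq 3$, \emph{a representation satisfying \textup{(TW)} exists if and only if $m\ge n_d+1$.} Theorem~\ref{thm:discrete} shows that asking only for discreteness saves at most $d+1$ dimensions.

\subsection{Singular value estimates in dimension $n_d+1$}

For $R>1$, we call a reduced word $g_1\cdots g_n\in G\ast G$, $n\ge1$, \emph{$R$-long} if $\kappa(g_i)\ge R$ for all $i$. A representation of $G\ast G$ is \emph{continuous} if its restriction to each factor is continuous.

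\begin{theorem}\label{thm:upper}
Let $m=n_d+1$ and $R>1$. There are a continuous representation $\rho:G\ast G\to\SL_m(\R)$ and a constant $C>1$ such that every $R$-long word $w=g_1\cdots g_n$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle 2^{n-1}\prod_{i}\sigma_1(g_i)^2\le\sigma_1(\rho(w))\le C^n\prod_i\sigma_1(g_i)^2$;
\item $\displaystyle 4^{n-1}\prod_{i}\kappa(g_i)^2\le\frac{\sigma_1}{\sigma_m}(\rho(w))\le C^{2n}\prod_i\kappa(g_i)^2$;
\item $\displaystyle \frac{\sigma_1}{\sigma_2}(\rho(w))\ge C^{-1}2^n\prod_i\frac{\sigma_1}{\sigma_2}(g_i)$.
\end{enumerate}
\end{theorem}

The letters are arbitrary elements of $G$, and $R$ can be as close to $1$ as we like. This allows us to dispense with finite-index subgroups.

\begin{corollary}\label{cor:upper}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item Property \textup{(TW)} holds with $m=n_d+1$, even for $\eps=0$.
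\item Let $\Gamma_1,\Gamma_2<G$ be discrete subgroups not containing $-I$. After conjugating each of them in $G$, there is a discrete faithful representation $\rho:\Gamma_1\ast\Gamma_2\to\SL_{n_d+1}(\R)$ satisfying \textup{(i)--(iii)} for all reduced words. If both $\Gamma_i$ are finitely generated and quasi-isometrically embedded, then $\rho$ is a quasi-isometric embedding.
\end{enumerate}
\end{corollary}

Here a \emph{quasi-isometric embedding} is a representation for which $\log\frac{\sigma_1}{\sigma_m}$ is comparable to word length, up to additive and multiplicative constants. In \cite[Cor.~1.8]{TW} the dimension of such an embedding depends on the groups $\Gamma_i$.

\begin{remark}
On each factor we use the same representation $\Sym^2\R^d\oplus\R$ as \cite{DGK}, where discreteness in this dimension is proved and convex cocompact factors are also treated. The matrix coefficient $\tr(gg^t)$ is used to prove linearity of amalgams in \cite{DT}. Ping-pong based on a matrix coefficient comparable to the norm appears in \cite[\S2]{Ts}. The new content of Theorem~\ref{thm:upper} is the set of estimates in this dimension. Our main contribution is the lower bounds that follow.
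\end{remark}

\subsection{Optimality of the dimension}

Below dimension $n_d+1$, no estimate for long words is possible at all.

\begin{theorem}\label{thm:relations}
Let $d\ge2$ and $m\le n_d$, and let $\rho:G\ast G\to\GL_m(\R)$ be continuous. For every $R>1$, the kernel of $\rho$ contains an $R$-long word.
\end{theorem}

It also does not help to fix the discrete groups first and let $\rho$ depend on them.

\begin{theorem}\label{thm:lattices}
Let $d\ge3$, let $H_1,H_2<\SL_d(\Z)$ have finite index, and let $\rho:H_1\ast H_2\to\GL_m(\R)$ be injective on each factor. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $n$ there is $c_n>0$ such that $\sigma_1(\rho(\gamma_1\cdots\gamma_n))\ge c_n\prod_i\sigma_1(\rho(\gamma_i))$ for all reduced words of length $n$;
\item for some $\eps<1/8$, the estimate \eqref{eq:TW} holds for all reduced words of length two.
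\end{enumerate}
Then $m\ge n_d+1$.
\end{theorem}

Case (b) shows that (TW) fails for $m\le n_d$. Case (a) shows that the threshold is not an effect of the particular exponent $2$. Both hypotheses can be met for $m=n_d+1$, by Corollary~\ref{cor:upper}.

\subsection{Discrete and integral representations}

Our next theorem assumes no estimate.

\begin{theorem}\label{thm:discrete}
Let $d\ge3$, let $H<\SL_d(\Z)$ have finite index, and let $\Delta$ be a nontrivial group. Let $\rho:H\ast\Delta\to\GL_m(\R)$ be faithful. If the image of $\rho$ is discrete, or is contained in $\GL_m(\Q)$, then
\[
m\ge\frac{d(d-1)}2=n_d-d.
\]
\end{theorem}

In particular the discrete and integral embeddings of \cite{DGK} have asymptotically optimal dimension.

\begin{corollary}\label{cor:asymptotic}
Let $d\geq 3$, and let $m(d)$ be the least $m$ such that the free product of any two discrete subgroups of $G$ has a discrete faithful representation in $\GL_m(\R)$. Then
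\[
\frac{d(d-1)}2\le m(d)\le\frac{(d+1)(d+2)}2+1 .
\]
The same bounds hold for faithful quasi-isometric embeddings of free products of finitely generated quasi-isometrically embedded subgroups.
\end{corollary}

\begin{remark}
For a torsion-free $H$ as above, the least dimension of a discrete faithful representation of $H\ast H$ lies between $n_d-d$ and $n_d+1$. We do not determine it exactly. The main case that our argument leaves open is that in which the factors act through $\wedge^2\R^d$ or $\Sym^2\R^d$. This is related to Nori's problem on discrete groups containing a higher-rank lattice \cite{CV,DGK}.
\end{remark}

\subsection{Ping-pong without divergence}

The other main theorem of \cite{TW} gives four estimates for $1$-divergent semigroups in ping-pong position. Three of them, \cite[Thm.~1.2(ii)--(iv)]{TW}, need no divergence hypothesis. Let $\K=\R$ or $\mathbb C$.

\begin{proposition}\label{prop:pingpong}
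Let $\Gamma_1,\Gamma_2\subset\GL_d(\K)$ be semigroups. Let $U_1,U_2\subset\P(\K^d)$ and $V_1,V_2\subset\Gr_{d-1}(\K^d)$ be nonempty open sets. Suppose that for $i\ne j$ the sets $\overline{U_j}$ and $\overline{V_i}$ are transverse, and that $\gamma U_j\subset U_i$ and $\gamma^{-1}V_j\subset V_i$ for all $\gamma\in\Gamma_i\minus\{I\}$. Then there is $c>0$ such that every reduced word $w=\gamma_1\cdots\gamma_n$ satisfies
\[
\sigma_1(w)\ge c^n\prod_i\sigma_1(\gamma_i),\qquad
\frac{\sigma_1}{\sigma_2}(w)\ge c^{2n}\prod_i\frac{\sigma_1}{\sigma_2}(\gamma_i).
\]
For even $n$, the second bound also holds for $\frac{\ell_1}{\ell_2}(w)$.
\end{proposition}

The remaining estimate of \cite{TW}, $\frac{\sigma_1}{\sigma_2}(w)\ge C_1\lambda^n$ with $\lambda>1$, can fail without divergence: take $\Gamma_1=\Gamma_2=\{\mathrm{diag}(t,1):t\ge1\}$. Proposition~\ref{prop:pingpong} and Theorem~\ref{thm:lattices}(a) together show that, for $d\ge3$, two faithful copies of finite-index subgroups of $\SL_d(\Z)$ are never in ping-pong position in $\P(\R^m)$ when $m\le n_d$.

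\section{Preliminaries}

We write $\|g\|=\sigma_1(g)$, and we use the identity
\begin{equation}\label{eq:wedge}
\frac{\sigma_1}{\sigma_2}(g)=\frac{\|g\|^2}{\|\wedge^2g\|}
\end{equation}
and its analogue for eigenvalues. The two factors of $G\ast G$ are denoted $G_1$ and $G_2$. The function $\kappa$ is proper on $G$, is invariant under inversion, and equals $1$ exactly on $\SO(d)$.

\subsection{Representations of small dimension}

Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices. We say that a representation $\tau:G\to\GL(E)$ is \emph{quadratic} if, possibly after precomposing $\tau$ with $g\mapsto(g^t)^{-1}$, there is a linear isomorphism $\theta:\Sym_d\to E$ with
\[
\tau(g)\theta(X)=\theta(gXg^t).
\]
In this case let $\Omega_\tau\subset\P(E)$ be the image of the set of definite matrices. It is an open $G$-orbit, and it is disjoint from the hyperplane of traceless matrices. If $\tau$ is not quadratic we put $\Omega_\tau=\emptyset$.

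\begin{lemma}\label{lem:small}
Let $\tau:G\to\GL(E)$ be a continuous representation with $\dim E\le n_d$. Then $\tau$ is quadratic or is a direct sum of exterior powers $\wedge^j\R^d$, $0\le j<d$. If $\dim E<\binom d2$, the second case holds and only $j=0,1,d-1$ occur.
\end{lemma}

\begin{proof}
The representation is a sum of irreducible ones, and these are classified by their highest weights. The fundamental weights $\omega_j$ give the exterior powers. By Weyl's formula the dimension is strictly increasing in each coordinate of the highest weight, and for $1\le a\le b<d$ the weight $\omega_a+\omega_b$ gives dimension
\[
\frac{b-a+1}{b+1}\binom db\binom{d+1}a .
\]
If $a=1$, this is at least $n_d$, with equality only for $b=1$. If $a\ge2$, then $\binom{d+1}a\ge n_d$ and $\binom db\ge b+1$, so it is at least $n_d$, with equality only for $a=b=d-1$. The two equality cases are the quadratic representations. The last assertion holds because $\binom dj\ge\binom d2$ for $2\le j\le d-2$.
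\end{proof}

\begin{lemma}\label{lem:stab}
Let $\tau$ be as in Lemma~\ref{lem:small}. Every point of $\P(E)\minus\Omega_\tau$ has noncompact stabilizer in $G$.
\end{lemma}

\begin{proof}
Suppose that $[v]$ has compact stabilizer. Moving $[v]$ in its orbit, we may assume that the stabilizer lies in $\SO(d)$. Since
\[
n_d-1=\dim G/\SO(d)\le\dim G[v]\le\dim\P(E)\le n_d-1,
\]
the stabilizer is all of $\SO(d)$. Being compact and connected, this group fixes $v$. For $0<j<d$ there is no nonzero $\SO(d)$-fixed vector in $\wedge^j\R^d$. So if $\tau$ were a sum of exterior powers, $G$ would fix $v$. Hence $\tau$ is quadratic, $v$ is a multiple of $\theta(I)$, and $[v]\in\Omega_\tau$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\tau_1,\tau_2$ be quadratic representations on the same space $E$, and put $\Omega_i=\Omega_{\tau_i}$. After exchanging the indices if necessary, $\partial\Omega_2\not\subset\Omega_1$.
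\end{lemma}

\begin{proof}
Otherwise $\Omega_1\cup\Omega_2$ is both open and closed, so it equals $\P(E)$. But it misses the intersection of two projective hyperplanes, which is nonempty because $\dim E\ge3$.
\end{proof}

\subsection{Two facts about $\SL_d(\Z)$}

Let $d\ge3$ and let $H<\SL_d(\Z)$ have finite index. We use the following standard results.

\emph{Superrigidity} (\cite{BMS}; see also \cite[\S16.1]{WM}). Every homomorphism $H\to\GL_m(\R)$ agrees, on a finite-index subgroup, with a continuous representation of $G$.

\emph{Mixing} (Howe--Moore \cite{HM}). The action of $G$ on $G/H$ is mixing. In particular, if $B$ is a neighborhood of $I$ in $G$, then $BHB$ contains the complement of a compact subset of $G$.

\section{Estimates for free products}

In this section we prove Theorem~\ref{thm:upper}, Corollary~\ref{cor:upper} and Proposition~\ref{prop:pingpong}.

\subsection{Setup for the proof}

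Identify $\R^m$ isometrically with $\Sym_d\oplus\R$, where $\|(X,s)\|^2=\tr X^2+s^2$. Put
\[
\tau(g)(X,s)=(gXg^t,s).
\]
The singular values of $\tau(g)$ are $1$ and the products $\sigma_a(g)\sigma_b(g)$, $a\le b$. Since $\sigma_1(g)\sigma_2(g)\ge1$, we have
\[
\|\tau(g)\|=\sigma_1(g)^2,\qquad \frac{\sigma_1}{\sigma_2}(\tau(g))=\frac{\sigma_1}{\sigma_2}(g).
\]

Let $x$ be the unit vector obtained by normalizing $(I,1)$. Let $f$ be the unit covector obtained by normalizing $(X,s)\mapsto\tr X-ds$. Then $f(x)=0$, and $f(\tau(g)x)$ is a fixed positive multiple of $\sum_a\sigma_a(g)^2-d$. This quantity is positive off $\SO(d)$, by the inequality of arithmetic and geometric means. Outside a compact set it is at least $\frac12\sigma_1(g)^2$. Hence there is $c\in(0,1]$ such that
\begin{equation}\label{eq:coefficient}
f(\tau(g)x)\ge c\|\tau(g)\|\qquad\text{whenever }\kappa(g)\ge R.
\end{equation}

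Put $r=16/c^2$ and define $T\in\SL_m(\R)$ by $Tv=v+rf(v)x$. Then $T^{-1}v=v-rf(v)x$, $Tx=x$ and $f\circ T=f$. Also $\|T^{\pm1}\|\le2r$. As $\sigma_2(T^{\pm1})=1$, we get $\|\wedge^2T^{\pm1}\|\le2r$ as well. Define $\rho$ to be $\tau$ on $G_1$ and $T\tau(\cdot)T^{-1}$ on $G_2$.

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $w=g_1\cdots g_n$ be $R$-long and put $A_i=\tau(g_i)$. Then
\begin{equation}\label{eq:word}
\rho(w)=T^aA_1T^{\pm1}A_2\cdots T^{\pm1}A_nT^{-b},\qquad a,b\in\{0,1\}.
\end{equation}

Let $v=x+e$ with $\|e\|\le c/2$. By \eqref{eq:coefficient} we have $|f(A_iv)|\ge\frac c2\|A_i\|$, while $\|A_iv\|\le2\|A_i\|$. Therefore
\[
T^{\pm1}A_iv=\pm rf(A_iv)\,(x+e'),\qquad\|e'\|\le\frac4{rc}\le\frac c2 .
\]
Start from $v=x$ and apply this $n-1$ times. Since $Tx=x$ and $f\circ T=f$, we obtain
\begin{equation}\label{eq:main}
\|\rho(w)\|\ge|f(\rho(w)x)|\ge\frac c2\Big(\frac{rc}2\Big)^{n-1}\prod_i\|A_i\| .
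\end{equation}
For $n\ge2$ the constant is at least $4\cdot8^{n-2}\geq 2^{n-1}$. For $n=1$, either $\rho(w)=A_1$, or $\rho(w)=TA_1T^{-1}$. In the second case, expanding the product gives
\[
\|\rho(w)\|\ge r^2f(A_1x)-(2r+1)\|A_1\|\ge\|A_1\| .
\]
This proves the lower bound in (i). By \eqref{eq:word}, the upper bound holds for any $C\ge4r^2$. Applying (i) to $w$ and to $w^{-1}$ gives (ii).

Finally, \eqref{eq:word} gives $\|\wedge^2\rho(w)\|\le(2r)^{n+1}\prod_i\|\wedge^2A_i\|$. By \eqref{eq:wedge} and \eqref{eq:main},
\[
\frac{\sigma_1}{\sigma_2}(\rho(w))\ge\frac{c^2}{16r^2}\Big(\frac{rc^2}8\Big)^{n-1}\prod_i\frac{\sigma_1}{\sigma_2}(g_i).
\]
Since $rc^2/8=2$, all three parts hold with $C=32r^2/c^2$. \qed

\subsection{Consequences of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Suppose that $H_1,H_2<G$ are subgroups whose nontrivial elements all satisfy $\kappa\ge R$. By (ii), $\frac{\sigma_1}{\sigma_m}(\rho(w))\ge R^2>1$ for every nontrivial $w\in H_1\ast H_2$. So $\rho$ is discrete and faithful on $H_1\ast H_2$.

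For (a), take $R=2$. A discrete group $\Gamma_i$ has only finitely many elements with $\kappa<2$. If $\Gamma_i$ is finitely generated, it is residually finite by Malcev's theorem. It then has a finite-index subgroup $H_i$ containing none of these elements except $I$.

For (b), note that each nontrivial element of the countable group $\Gamma_i$ fixes a closed nowhere dense subset of $G/\SO(d)$. By Baire's theorem we may conjugate $\Gamma_i$ so that $\Gamma_i\cap\SO(d)=\{I\}$. By discreteness there is then $R>1$ with $\kappa\ge R$ on $(\Gamma_1\cup\Gamma_2)\minus\{I\}$, and we apply the theorem with this $R$.

Suppose moreover that the $\Gamma_i$ are quasi-isometrically embedded. Since $\kappa\geq R$ on nontrivial elements, the additive constant can be absorbed: there is $a>0$ with $\log\kappa(\gamma)\ge a|\gamma|$ on $\Gamma_1\cup\Gamma_2$. Then (ii) gives $\log\frac{\sigma_1}{\sigma_m}(\rho(w))\ge2a|w|$. The opposite inequality, with another constant, follows from submultiplicativity of the norm.
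\end{proof}

\subsection{Proof of Proposition~\ref{prop:pingpong}}

By transversality there is $\delta>0$ such that $|f(v)|\ge\delta\|f\|\|v\|$ whenever $[v]\in U_j$, $\ker f\in V_i$ and $i\ne j$. Since $V_j$ is open, there is a basis $f_1,\dots,f_d$ of unit covectors with kernels in $V_j$.

Let $\gamma\in\Gamma_i\minus\{I\}$ and $[v]\in U_j$. The kernel of $f_l\circ\gamma$ lies in $\gamma^{-1}V_j\subset V_i$. Hence
\[
\|\gamma v\|\ge\max_l|f_l(\gamma v)|\ge\delta\max_l\|f_l\circ\gamma\|\,\|v\|\ge c\|\gamma\|\|v\|,
\]
where $c>0$ depends only on $\delta$ and the chosen bases. As $[\gamma v]\in U_i$, we can iterate, and this gives the first bound. The second follows from \eqref{eq:wedge}.

For even $n$ we argue as in \cite{TW}. The powers of $w$ are reduced, so the first bound gives $\ell_1(w)\ge c^n\prod_i\|\gamma_i\|$. Combine this with $\ell_1(w)\ell_2(w)\le\prod_i\|\wedge^2\gamma_i\|$. \qed

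\section{Optimality of the dimension}

In this section we prove Theorems~\ref{thm:relations} and~\ref{thm:lattices}. Both rest on Lemma~\ref{lem:stab}: in small dimension, stabilizers in projective space are almost always noncompact. Noncompact stabilizers also drive the rigidity results of Chatterji--Venkataramana \cite{CV}, by a different mechanism.

\subsection{Long words acting on projective space}

A reduced word has \emph{type $(i,j)$} if its first letter is in $G_i$ and its last letter is in $G_j$.

\begin{proposition}\label{prop:orbits}
Let $\rho:G\ast G\to\GL(E)$ be continuous, with $\dim E\le n_d$, and let $R>1$. For every $y\in G\ast G$ and $p\in\P(E)$, there is an $R$-long word $w$ of type $(1,2)$ with $\rho(w)p=\rho(y)p$.
\end{proposition}

\begin{proof}
We suppress $\rho$ from the notation, and write $\Omega_i$ for the set associated with $\rho|_{G_i}$. The main step is the following claim.

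\smallskip
\emph{For $i=1,2$, every $p\in\P(E)$ is fixed by an $R$-long word of type $(i,i)$.}
\smallskip

It is enough to prove the claim for one value of $i$. Indeed, suppose it holds for $i=2$, and take $g\in G_1$ with $\kappa(g)\ge R$. If an $R$-long word $w$ of type $(2,2)$ fixes $gp$, then $g^{-1}wg$ fixes $p$.

If $p\notin\Omega_i$, then Lemma~\ref{lem:stab} provides a word consisting of one letter. This proves the claim if some $\Omega_i$ is empty. Otherwise, by Lemma~\ref{lem:boundary} and symmetry, we may assume there is $z\in\partial\Omega_2\minus\Omega_1$. It remains to treat $i=2$ and $p\in\Omega_2$.

Choose $h_j\in G_2$ with $p_j:=h_jp\to z$. Since $z\notin\Omega_2$, we have $\kappa(h_j)\to\infty$, and we may assume that $\kappa(h_j)\ge R$ for all $j$. There are two cases.
\begin{itemize}
\item Some $p_j$ lies outside $\Omega_1$. Then it is fixed by some $g\in G_1$ with $\kappa(g)\ge R$, and $h_j^{-1}gh_j$ fixes $p$.
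\item All $p_j$ lie in $\Omega_1$. Choose $g_j\in G_1$ with $g_jp_1=p_j$. Since $z\notin\Omega_1$, we have $\kappa(g_j)\to\infty$. For large $j$, the word $h_j^{-1}g_jh_1$ is $R$-long and fixes $p$.
\end{itemize}
This proves the claim.

Every element of $G$ is a product of two elements with $\kappa\ge R$. So $y$ is a product of such letters, not necessarily alternating. Apply these letters to $p$ one at a time. Between two consecutive letters from the same factor, insert a word from the claim which fixes the current point and begins and ends in the other factor. Do the same at the two ends if this is needed to obtain type $(1,2)$.
\end{proof}

\subsection{Semigroups with nonempty interior}

The next statement is a variant of the theorem of San Martin--Tonelli \cite{ST} that a proper semigroup with interior in a simple Lie group is not transitive on any flag manifold. The subgroup of the Weyl group in the proof comes from their work. We include the argument because our group need not be simple.

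\begin{proposition}\label{prop:semigroup}
Let $L<\GL(E)$ be a connected semisimple Lie subgroup. Let $S\subset L$ be a semigroup with nonempty interior such that $Sp=Lp$ for every $p\in\P(E)$. Then $I\in S$.
\end{proposition}

\begin{proof}
The interior $S^\circ$ is a two-sided ideal of $S$. It is a Zariski-dense semigroup, so it contains a loxodromic element $s$ \cite[Ch.~6]{BQ}. This means that we can choose a minimal parabolic subgroup $P=MAN$, with $M$ compact, so that $s\in MA$ has its $A$-component in the open positive chamber.

Let $N^-$ be the opposite unipotent subgroup and $W=N_L(A)/MA$ the Weyl group. We use the Bruhat decomposition $L=\bigsqcup_{w\in W}N^-wP$. We also use that $N^-wP\subset\overline{N^-w'P}$ when $w'\le w$ in the Bruhat order \cite[\S3]{BT}. Put
\[
W_S=\{w\in W:S^\circ\cap N^-wP\ne\emptyset\}.
\]

\emph{Step 1: every $w\in W_S$ has a representative in $S^\circ$.} For $n\in N$ we have $s^{-j}ns^j\to I$. Hence
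\[
ns^{j+1}=s^j\cdot(s^{-j}ns^j)s\in S^\circ
\]
for large $j$. Similarly, $s^jn^-\in S^\circ$ for $n^-\in N^-$ and large $j$. Now let $y=n^-\dot wn\in S^\circ$, where $\dot w$ represents $w$. For large $j$ the element
\[
s^j(n^-)^{-1}\cdot y\cdot n^{-1}s^j=s^j\dot ws^j
\]
lies in $S^\circ$ and represents $w$.

\emph{Step 2: $W_S=W$.} By Step 1, $W_S$ is closed under products, so it is a subgroup. Since $S^\circ$ is open, $W_S$ contains every simple reflection occurring in a reduced expression of one of its elements. Thus $W_S$ is generated by the reflections in a set $\Theta$ of simple restricted roots.

Let $\alpha$ be a simple restricted root. The corresponding simple factor of $L$ acts nontrivially on some irreducible summand of $E$. Let $\chi$ be the highest restricted weight of this summand, and let $v\neq 0$ be a vector of weight $\chi$ in it. Let $w_0$ be the longest element of $W$.

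By hypothesis some $s'\in S$ takes $s[v]$ to $\dot w_0[v]$. Write $s's=n^-\dot wn$. As $s's\in S^\circ$, we have $w\in W_S$. The vector $s'sv=n^-\dot wv$ has weight $w_0\chi$, and its component of weight $w\chi$ is nonzero. So $w\chi=w_0\chi$, and therefore
\[
\chi-w_0\chi=\chi-w\chi\in\operatorname{span}\Theta .
\]
On the other hand, $\chi-w_0\chi$ is dominant, and is nonzero on the irreducible component of the root system containing $\alpha$. Every simple root of that component therefore occurs in it with positive coefficient. Thus $\alpha\in\Theta$.

\emph{Step 3: conclusion.} Let $y\in S^\circ$ represent a Coxeter element of $W$, of order $h$. Then $z=y^h$ lies in $MA$ and commutes with $y$. So the $A$-component of $z$ is fixed by the Coxeter element, and must be trivial. Thus $z$ lies in the compact group $M$, and $z^{-j}\to I$ along a subsequence. As $z\in S^\circ$, we get $z^{1-j}\in S^\circ$ for some $j\ge2$. Hence $I=z^{j-1}z^{1-j}\in S$.
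\end{proof}

\subsection{Proof of Theorem~\ref{thm:relations}}

Choose a composition series of $\R^m$ for $\rho$. Let $\bar\rho$ be the representation on the direct sum $E$ of its quotients. The group $L=\bar\rho(G\ast G)$ is generated by two connected Lie subgroups, so it is a connected Lie subgroup of $\GL(E)$. It is perfect and acts completely reducibly, so it is semisimple.

Let $S\subset L$ be the image of the set of $R$-long words of type $(1,2)$. This is a semigroup, and we check that it has nonempty interior. The product maps $(G_1\times G_2)^n\to L$ are real analytic, and their images cover $L$. By Sard's theorem, one of them is a submersion at some point. By analyticity it is a submersion on a dense set, and this set meets the open set where all letters satisfy $\kappa>R$.

Propositions~\ref{prop:orbits} and~\ref{prop:semigroup} now give an $R$-long word $w_0$ of type $(1,2)$ with $\bar\rho(w_0)=I$. Let $U<\GL_m(\R)$ be the nilpotent group of matrices which preserve the composition series and act trivially on its quotients. Then $\rho(w_0)\in U$. The image of $\rho$ normalizes each term $U^{(j)}$ of the derived series of $U$.

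Suppose that $w_j$ is an $R$-long word of type $(1,2)$ with $\rho(w_j)\in U^{(j)}$. Choose $g\in G_1$ and $h\in G_2$ with $\kappa(g)$ and $\kappa(h)$ sufficiently large. Then the reduced forms of
\[
a=gw_jg^{-1}\qquad\text{and}\qquad b=hw_jh^{-1}
\]
are $R$-long, of types $(1,1)$ and $(2,2)$ respectively. So $w_{j+1}=aba^{-1}b^{-1}$ is $R$-long of type $(1,2)$, and $\rho(w_{j+1})\in U^{(j+1)}$. Since $U$ is solvable, $\rho(w_j)=I$ for large $j$. \qed

\subsection{Proof of Theorem~\ref{thm:lattices}}

Suppose that $m\le n_d$. Both hypotheses pass to subgroups. By superrigidity we may therefore assume that $\rho|_{H_i}$ is the restriction of a nontrivial continuous representation $\tau_i$ of $G$. Fix an integer $\nu\ge1$ such that $H_1\cap H_2$ contains all $\nu$-th powers in $\SL_d(\Z)$.

\smallskip
\emph{Step 1: under \textup{(a)}, both $\tau_i$ are quadratic.} Let $\mathcal L_i$ be the closure of the set of matrices $\tau_i(\gamma)/\|\tau_i(\gamma)\|$, where $\gamma\in H_i\minus\{I\}$. This set is compact. By (a), no product of matrices taken alternately from $\mathcal L_1$ and $\mathcal L_2$ is zero. Choose such a product $Q$ of least rank. Multiplying on the left if necessary, we may assume that its leftmost factor lies in $\mathcal L_2$.

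Let $v$ be a unit vector in the image of $Q$. For $P\in\mathcal L_1$ we have $Pv\ne0$, since otherwise $PQ$ would have smaller rank. By compactness there are $c>0$ and a compact neighborhood $B$ of $I$ in $G$ such that
\[
\|\tau_1(\gamma b)v\|\ge c\|\tau_1(\gamma)\|\qquad\text{for all }\gamma\in H_1,\ b\in B.
\]
By mixing, $BH_1B$ contains the complement of a compact set. So there is $c'>0$ with $\|\tau_1(g)v\|\ge c'\|\tau_1(g)\|$ for all $g\in G$. If $g$ fixes $[v]$, then
\[
1=\|\tau_1(g)v\|\,\|\tau_1(g^{-1})v\|\ge c'^2\|\tau_1(g)\|\,\|\tau_1(g^{-1})\| .
\]
As $\tau_1$ is nontrivial, the stabilizer of $[v]$ is compact. By Lemma~\ref{lem:stab}, $\tau_1$ is quadratic. The same argument applies to $\tau_2$.

\smallskip
\emph{Step 2: under \textup{(b)}, both $\tau_i$ are quadratic.} Let $u=I+\nu E_{12}$, so that $\kappa(u^j)\asymp j^2$. The norm $\|\tau_i(u^{\pm j})\|$ is $O(j^2)$ if $\tau_i$ is quadratic. Otherwise it is $O(j)$, by Lemma~\ref{lem:small}. So if some $\tau_i$ is not quadratic, then
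\[
\frac{\sigma_1}{\sigma_m}\big(\tau_1(u^j)\tau_2(u^j)\big)=O(j^6).
\]
This contradicts (b), which gives a lower bound of order $j^{8-4\eps}$.

\smallskip
\emph{Step 3: two quadratic representations are impossible.} The automorphism $g\mapsto(g^t)^{-1}$ preserves $\SL_d(\Z)$, its set of $\nu$-th powers, and $\kappa$. So we may assume that $\tau_i(g)\theta_i(X)=\theta_i(gXg^t)$ for $i=1,2$. This formula extends $\tau_i$ to a homogeneous polynomial map of degree two on all $d\times d$ matrices. By Lemma~\ref{lem:boundary} we may also assume that $\overline{\Omega_{\tau_2}}\not\subset\Omega_{\tau_1}$.

On the connected set $(\R^d\minus\{0\})^2$, consider the function
\[
\beta(a,b)=a^t\,\big(\theta_1^{-1}\theta_2(bb^t)\big)\,a .
\]
If $\beta$ had no zero, it would have constant sign. Then $\theta_1^{-1}\theta_2$ would send every nonzero semidefinite matrix to a definite one, which we have excluded. So we can fix nonzero $a,b$ with $\beta(a,b)=0$.

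Choose an integral skew-symmetric matrix $J$ with $Ja\ne0$ and $Jb\ne0$. Put $A=Jaa^t$ and $A'=bb^tJ$. The image of $\tau_2(A')$ is spanned by $\theta_2(bb^t)$, and
\[
\tau_1(A)\theta_2(bb^t)=\beta(a,b)\,\theta_1\big((Ja)(Ja)^t\big)=0 .
\]
Hence $\tau_1(A)\tau_2(A')=0$.

For $q\to\infty$, choose $a_q,b_q\in\Z^d$ at bounded distance from $qa$ and $qb$. The integral matrices $Ja_qa_q^t$ and $b_qb_q^tJ$ have square zero. Therefore
\[
\gamma_q=I+\nu Ja_qa_q^t\in H_1,\qquad\gamma_q'=I+\nu b_qb_q^tJ\in H_2 .
\]
We have $\gamma_q=\nu q^2A+O(q)$ and $\gamma_q'=\nu q^2A'+O(q)$. It follows that
\[
\tau_1(\gamma_q)=\nu^2q^4\tau_1(A)+O(q^3),\qquad\tau_2(\gamma_q')=\nu^2q^4\tau_2(A')+O(q^3).
\]
Each of these matrices has norm $\asymp q^4$, but their product has norm $O(q^7)$. This contradicts (a). The inverse of the product has norm $O(q^8)$, so
\[
\frac{\sigma_1}{\sigma_m}\big(\rho(\gamma_q\gamma_q')\big)=O(q^{15}),\qquad\text{while}\qquad\kappa(\gamma_q)\kappa(\gamma_q')\asymp q^8 .
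\]
Since $8(2-\eps)>15$, this contradicts (b) as well. \qed

\section{Discrete and integral representations of free products}

In this section we prove Theorem~\ref{thm:discrete} and Corollary~\ref{cor:asymptotic}. In small dimension, an elementary matrix acts as a low-rank perturbation of the identity. Its interaction with another conjugate of $H$ is then recorded by a small matrix, which can be made nearly zero by geometry of numbers.

\subsection{A criterion for nondiscreteness}

The following is a matrix version of the classical Shimizu--Leutbecher iteration in $\SL_2$ \cite{Shi}.

\begin{lemma}\label{lem:shimizu}
Let $X$ be an $m\times k$ matrix and $F$ a $k\times m$ matrix with $FX=0$, and put $u=I+XF$. Let $y_0\in\GL_m(\R)$ satisfy $(y_0-I)^2=0$, and define $y_{j+1}=y_juy_j^{-1}$. If $\|Fy_0X\|<1$, then $y_j\to u$. If $Fy_0X=0$, then $y_2=u$.
\end{lemma}

\begin{proof}
For all $j$ we have $(y_j-I)^2=0$, so $y_j^{-1}=2I-y_j$. Put
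\[
X_j=y_jX,\qquad F_j=Fy_j^{-1},\qquad a_j=FX_j .
\]
Then $F_jX=-a_j$ and $y_{j+1}^{\pm1}=I\pm X_jF_j$. Consequently
\[
X_{j+1}=X-X_ja_j,\qquad F_{j+1}=F-a_jF_j,\qquad a_{j+1}=-a_j^2 .
\]
If $\|a_0\|<1$, then $\|a_j\|\le\|a_0\|^{2^j}$. So $X_j$ and $F_j$ are bounded, and they converge to $X$ and $F$. If $a_0=0$, then $X_1=X$ and $F_1=F$.
\end{proof}

\subsection{Establishing the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Suppose that $m<\binom d2$. By superrigidity, $\rho$ agrees with a continuous representation $\tau$ of $G$ on a finite-index subgroup $H_0<H$. By Lemma~\ref{lem:small}, $\tau$ is the sum of a trivial representation and $k\ge1$ summands isomorphic to $\R^d$ or its dual. Since $kd\le m$, we have $k<\frac{d-1}2$. For any $d\times d$ matrix $Y$ with $Y^2=0$,
\[
\tau(I+Y)=I+\tau_*(Y),\qquad\tau_*(Y)^2=0,\qquad\operatorname{rank}\tau_*(Y)=k\operatorname{rank}Y,
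\]
where $\tau_*$ is the derivative of $\tau$.

Let $\mathfrak u$ be the space of matrices supported in the upper right block of size $\lfloor d/2\rfloor\times\lceil d/2\rceil$. Its elements have square zero, and
\[
\dim\mathfrak u=\lfloor d^2/4\rfloor>k^2 .
\]
Choose $\nu\geq1$ so that the lattice $\Lambda\subset\mathfrak u$ of matrices with entries in $\nu\Z$ satisfies $I+\Lambda\subset H_0$. Put $\gamma=I+\nu E_{1d}\in H_0$. Then $\rho(\gamma)-I$ has rank $k$ and square zero. So $\rho(\gamma)=I+XF$, where $X$ and $F$ have sizes $m\times k$ and $k\times m$, and $FX=0$.

Fix a nontrivial $t\in\Delta$. For $Y\in\mathfrak u$ define the $k\times k$ matrix
\[
\Phi(Y)=F\rho(t)\tau_*(Y)\rho(t)^{-1}X .
\]
The map $\Phi$ is linear. Since $FX=0$, it satisfies
\[
\Phi(Y)=F\rho\big(t(I+Y)t^{-1}\big)X\qquad\text{for }Y\in\Lambda .
\]
As $\dim\mathfrak u>k^2$, the kernel of $\Phi$ is nonzero. Hence the symmetric convex open set $\{Y:\|\Phi(Y)\|<1\}$ has infinite volume. By Minkowski's theorem it contains some $Y\in\Lambda\minus\{0\}$.

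If $\rho$ takes values in $\GL_m(\Q)$, we choose $X$ and $F$ rational. Then $\Phi(\Lambda)$ consists of rational matrices, and we can even take $Y\in\Lambda\minus\{0\}$ with $\Phi(Y)=0$.

Define $\gamma_0=t(I+Y)t^{-1}$ and $\gamma_{j+1}=\gamma_j\gamma\gamma_j^{-1}$. We have $\gamma_0\notin H$. A free factor is malnormal, so by induction $\gamma_j\notin H$ for all $j$. In particular $\gamma_j\ne\gamma$, and faithfulness gives $\rho(\gamma_j)\ne\rho(\gamma)$. But Lemma~\ref{lem:shimizu} shows that $\rho(\gamma_j)\to\rho(\gamma)$, so the image of $\rho$ is not discrete. In the rational case the lemma gives $\rho(\gamma_2)=\rho(\gamma)$. Under either hypothesis we have a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
For the upper bounds, embed $G$ in $\SL_{d+1}(\R)$ by $g\mapsto\mathrm{diag}(g,1)$. This embedding preserves $\kappa$, and its image does not contain $-I$. Now apply Corollary~\ref{cor:upper}(b) with $d+1$ in place of $d$.

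For the lower bounds, apply Theorem~\ref{thm:discrete} to $\SL_d(\Z)\ast\SL_d(\Z)$. This covers the quasi-isometric version too, because $\SL_d(\Z)$ is quasi-isometrically embedded in $G$ for $d\ge3$ \cite{LMR}, and a quasi-isometric embedding has discrete image.
\end{proof}

\end{document}
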